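# Technical Note – The Worst-Case Gap of Fluid Approximations for Revenue Management with Dependent Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study network revenue management over $K$ stages, where the number of customers in a stage is at most $T$ and follows a Markov chain with transition probabilities at least $\epsilon$. Let $c_{\min}$ be the smallest capacity and $L$ the largest number of resources in a product. Li, Rusmevichientong and Topaloglu (2024) gave a fluid approximation and a policy whose relative loss against it is $O\big(\sqrt{(c_{\min}+K/\epsilon^6)\log c_{\min}}/c_{\min}+L/c_{\min}\big)$. We give a booking limit policy whose relative loss, for every $K$, is at most
$$\frac{2\sqrt{\log L}+12}{\sqrt{\epsilon\,c_{\min}}}+\frac{\log\min\{T,\,1/(T\epsilon)\}}{\epsilon\,c_{\min}}.$$
Capped at one, this expression is the worst-case gap between the fluid approximation and the optimal policy, up to a universal constant factor, for all $c_{\min}$, $\epsilon$, $L$ and $T\ge2$. The leading coefficients of both terms, two and one, are best possible. We also give a guarantee that needs no lower bound on the transition probabilities.

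## 1. Introduction

Demand is usually forecast week by week, and a busy week tends to be followed by another one. Li, Rusmevichientong and Topaloglu (2024), henceforth LRT, capture this by dividing the selling horizon into $K$ stages whose demands form a Markov chain. They construct a fluid approximation that bounds the optimal expected revenue from above. Their main result, Theorem 4.1, gives a policy that collects at least the fraction
$$\max\Bigg\{\frac1{4L},\ 1-4\,\frac{\sqrt{(c_{\min}+(K-1)/\epsilon^6)\log c_{\min}}}{c_{\min}}-\frac L{c_{\min}}\Bigg\}\tag{1}$$
of this bound. The second term establishes asymptotic optimality when $K$ and $c_{\min}$ grow at the same rate. However, it deteriorates with the length of the horizon, its loss scales with $1/\epsilon^3$, and it is vacuous once $L\ge c_{\min}$. We ask how large the gap of the fluid approximation can really be.

**Results and Contributions:** We answer this question with a policy and matching problem instances.

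*A Guarantee Free of the Horizon.* Our policy loses at most the fraction displayed in the abstract (Theorem 4.2). The dependence on $K$ and the factor $\log c_{\min}$ disappear, and the dependence on $L$ becomes logarithmic. The policy sorts the requests for each resource into fare buckets and places a booking limit on each bucket. Expensive buckets contain little demand, so they can be protected at little cost.

*Matching Instances.* For all parameter values with $T\ge2$, there are instances on which even the optimal policy loses a universal constant times this fraction, capped at one (Theorem 4.3). In particular, the second term is necessary, although a central limit heuristic does not predict it. We also show that the bound is exact to first order in a wide asymptotic regime.

*Arbitrary Markov Chains.* We derive our guarantee from one that is stated through mixing coefficients and applies to any transition matrices (Theorem 4.1). It holds even against the classical linear program that uses only expected demands. Thus, under the assumption of LRT and over long horizons, the two fluid approximations have worst-case gaps of the same order.

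**Related Literature:** Gallego and van Ryzin (1997) and Cooper (2002) show that fluid-based controls, including partitioned booking limits, are asymptotically optimal in classical demand models. With independent arrivals, Alaei (2014) obtains a guarantee of $1-O(1/\sqrt{c_{\min}})$ for one resource. Aminian, Niazadeh and Nuti (2026) obtain $1-\sqrt{2\log L/c_{\min}}-O(1/\sqrt{c_{\min}})$ for networks, and note that this order is known to be optimal for contention resolution. Theorem 4.1 recovers their revenue guarantee as a special case. Aouad and Ma (2022) and Bai et al. (2023) allow a random number of arrivals in a single stage.

Under Markovian arrivals, Jiang (2023) gives a guarantee of $1/(1+L)$, which already improves the first term in (1). Our subject is the second term. Lan et al. (2024) and Li et al. (2025) give asymptotic guarantees for related Markovian models, the latter through history-dependent fluid approximations. Cetin, Chen and Goldberg (2025) allow general correlations and approach the optimal policy up to an additive error proportional to the horizon. To our knowledge, the worst-case gap of the fluid approximation of LRT has not been determined before.

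**Organization:** Sections 2 and 3 describe the model and the fluid approximations. Section 4 gives the policy and states the results. Section 5 proves the guarantees, and Section 6 proves their tightness. Section 7 concludes.

## 2. Problem Formulation

We use the model of LRT. Resource $i\in\mathcal L$ has integer capacity $c_i\ge c_{\min}\ge1$. Product $j\in\mathcal J$ has revenue $f_j\ge0$ and uses $a_{ij}\in\{0,1\}$ units of resource $i$. No product uses more than $L\ge1$ resources.

In stage $k\in\{1,\dots,K\}$, one customer arrives at each of the time periods $1,\dots,D^k$, where $D^k\in\mathcal T=\{1,\dots,T\}$. The demands $D^1,\dots,D^K$ form a Markov chain, possibly non-stationary, started from a fixed $D^0$. A customer at time period $t$ of stage $k$ asks for product $j$ with probability $\lambda_{jt}^k$, independently of the demands and of the other customers. A policy accepts or rejects each request on arrival, subject to the capacities. We write $\mathsf{OPT}$ for the optimal expected revenue.

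The assumption of LRT is that, for some $\epsilon>0$,
$$\mathbb P\{D^k=p\mid D^{k-1}=q\}\ge\epsilon\qquad\text{for all }p,q,k.\tag{A}$$
Under (A), we use the abbreviations
$$\delta=T\epsilon\le1,\qquad M=\min\{T,1/\delta\},\qquad n=\epsilon\,c_{\min},\qquad \Phi=\frac{2\sqrt{\log L}+12}{\sqrt n}+\frac{\log M}{n}.$$
Logarithms are natural unless indicated otherwise.

## 3. Fluid Approximations

The fluid approximation of LRT is
$$\begin{aligned}Z_{\sf LP}=\max\ &\sum_{k,t,q,j}f_j\,\mathbb P\{D^k\ge t,D^{k-1}=q\}\,x_{jt}^k(q)\\ \text{st}\ \ &\sum_{\ell<k}\sum_{u,p,j}a_{ij}\,\mathbb P\{D^\ell\ge u,D^{\ell-1}=p\mid D^{k-1}=q\}\,x_{ju}^\ell(p)+\sum_{u\le t}\sum_ja_{ij}\,x_{ju}^k(q)\le c_i\quad\forall i,t,q,k\\&0\le x_{jt}^k(q)\le\lambda_{jt}^k\quad\forall j,t,q,k.\end{aligned}\tag{2}$$
LRT also condition on $D^k\ge t$ in the capacity constraint, and observe that the Markov property makes this redundant.

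Let $\Lambda_j=\sum_{k,t}\mathbb P\{D^k\ge t\}\lambda_{jt}^k$ be the expected demand for product $j$. The classical fluid approximation is
$$Z_{\sf EX}=\max\Big\{\sum_jf_jw_j:\ \sum_ja_{ij}w_j\le c_i\ \ \forall i,\quad0\le w_j\le\Lambda_j\ \ \forall j\Big\}.\tag{3}$$
The expected sales of any policy are feasible in (3), so $\mathsf{OPT}\le Z_{\sf EX}$ for every Markov chain. We assume that $Z_{\sf EX}>0$.

**Lemma 3.1 (LRT).** *Under (A), we have $\mathsf{OPT}\le Z_{\sf LP}\le Z_{\sf EX}$.*

*Proof:* The first inequality is Theorem 3.1 of LRT. For the second, take $x$ feasible in (2) and set $w_j=\sum_{k,t,q}\mathbb P\{D^k\ge t,D^{k-1}=q\}x_{jt}^k(q)$. Then $w_j\le\Lambda_j$, and the objective values agree. Averaging the capacity constraints for $k=K$ with weights $\mathbb P\{D^K=t,D^{K-1}=q\}$ gives $\sum_ja_{ij}w_j\le c_i$. ∎

## 4. Approximate Policy and Worst-Case Optimality

Our policy does not require (A). It uses two measures of the memory of the demand process.

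First, let $\Delta(k,\ell)$ be the largest total variation distance between two rows of the transition matrix from $D^k$ to $D^\ell$. Fix any $\tau\ge1+\max_{k\ge 1}\sum_{\ell>k}\Delta(k,\ell)$, and set
$$b=T(\tau-\tfrac12),\qquad\xi=\sqrt{b/c_{\min}}.$$

Second, for each $t\in\mathcal T$, fix an integer *lag* $m_t\ge1$ with the following property. For every $k>m_t$ with $\mathbb P\{D^k\ge t\}>0$, conditioning on $D^k\ge t$ changes the distribution of $D^{k-m_t}$ by at most $\xi$ in total variation. The choices $\tau=K$ and $m_t=K$ are always admissible. Define
$$\alpha=\sqrt{\log L},\qquad\rho=9(1+\alpha)^2,\qquad\gamma=1-(2\alpha+7)\,\xi-\frac1{c_{\min}}\sum_tm_t,$$
and let $R$ be the smallest positive integer with $\rho^R\ge1/\xi$.

**Approximate Policy with Fare Buckets:** Let $\bar w$ be an optimal solution of (3) with $\bar w_j=0$ whenever $f_j=0$. *Mark* each request for product $j$ independently with probability $\gamma\bar w_j/\Lambda_j$.

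Set $\bar f_i=\sum_ja_{ij}f_j\bar w_j/c_i$. No marked request uses a resource with $\bar f_i=0$, so we ignore such resources. A marked request for a product $j$ that uses resource $i$ belongs to exactly one of the following buckets of that resource.

- If $f_j\le\rho^R\bar f_i$, it belongs to *regular bucket* $r$, where $r$ is the smallest positive integer with $f_j\le\rho^r\bar f_i$.
- If $f_j>\rho^R\bar f_i$ and it arrives at time period $t$ of some stage, it belongs to *premium bucket* $t$.

Let $\mu_{ir}$ and $\nu_{it}$ be the expected numbers of marked requests in these buckets over the horizon. Their booking limits are, respectively,
$$\Big\lceil\big(\sqrt{\mu_{ir}}+(\alpha+r)\sqrt b\,\big)^2\Big\rceil\qquad\text{and}\qquad m_t-1+\Big\lceil\big(\sqrt{\nu_{it}}+\sqrt{(b/T)\log(L/\xi)}\,\big)^2\Big\rceil.\tag{4}$$
We accept a request if it is marked and, in each bucket it belongs to, the number of sales so far is below the limit.

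We write $\mathsf{APX}$ for the expected revenue of this policy. If the right side of (5) below is not positive, we let the policy reject all requests instead.

**Theorem 4.1 (Arbitrary Markov Chains).** *The approximate policy respects the capacities, and*
$$\frac{\mathsf{APX}}{Z_{\sf EX}}\ \ge\ 1-\big(2\sqrt{\log L}+11\big)\sqrt{\frac{T(\tau-\frac12)}{c_{\min}}}-\frac1{c_{\min}}\sum_{t\in\mathcal T}m_t.\tag{5}$$

For independent demands we can take $\tau=m_t=1$. If also $T=1$, which is the standard demand model, the loss is at most $\sqrt{2\log L/c_{\min}}+O(1/\sqrt{c_{\min}})$. Under (A), we obtain our main guarantee.

**Theorem 4.2 (Performance Guarantee).** *Under (A), there are explicit choices of $\tau$ and the lags such that, for every $K$,*
$$\frac{\mathsf{APX}}{\mathsf{OPT}}\ \ge\ \frac{\mathsf{APX}}{Z_{\sf LP}}\ \ge\ \frac{\mathsf{APX}}{Z_{\sf EX}}\ \ge\ 1-\Phi.$$

To compare with (1), suppose that $K\ge2$, $T\ge2$ and $KT>c_{\min}$. In all other cases, either there is no dependence or the capacities never bind. We then have $K-1\ge\epsilon c_{\min}/2$ and $\epsilon\le1/2$, so the loss in the second term of (1) is at least $11\sqrt{\log c_{\min}/n}+L/c_{\min}$. If this loss is below one, then $L<c_{\min}$, $M\le c_{\min}$ and $4<\log c_{\min}<n$. These inequalities give $\Phi\le9\sqrt{\log c_{\min}/n}$. Thus, Theorem 4.2 strictly improves the second term of (1) whenever that term is positive.

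For integers $c_{\min},L\ge1$ and $T\ge2$, and for $0<\epsilon\le1/T$, let $\Gamma$ be the supremum of $1-\mathsf{OPT}/Z_{\sf LP}$ over all instances that have these parameters and satisfy (A).

**Theorem 4.3 (Worst-Case Gap).**

*(a) There is a universal constant $\kappa_0>0$ such that*
$$\kappa_0\min\{1,\Phi\}\ \le\ \Gamma\ \le\ \min\{1,\Phi\}.$$
*The lower bound holds with any prescribed number of stages $K\ge6\cdot10^4\lceil c_{\min}/T\rceil$.*

*(b) We have $\Gamma/\Phi\to1$ along every sequence of parameters with $M\to\infty$, $\Phi\to0$ and $\Phi\sqrt n\to\infty$.*

The requirement on $K$ has the right order, because there is no gap when $K\le c_{\min}/T$. The condition $\Phi\sqrt n\to\infty$ says that the term $12/\sqrt n$ is negligible. Either of the other two terms can dominate, so neither coefficient can be reduced. For example, $\log M/n$ dominates when $L=1$, $\epsilon=1/T^2$ and $n\sim(\log T)^{3/2}$.

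Taking $T$ of order $\epsilon^{-1/2}$ in part (a) also identifies the range of validity of the fluid approximation. It is asymptotically tight, uniformly in $T$ and $K$, if and only if $\epsilon c_{\min}/\log(L/\epsilon)\to\infty$.

## 5. Performance Guarantee

**Moment Generating Function Bound:** The bounded differences argument of LRT pays for every stage. We need a bound that pays only for the expected consumption. The proof below is a telescoping argument in the spirit of the lemma of Khas'minskii (1959). For related inequalities, see Chung et al. (2012), Paulin (2015) and Zanetti (2026).

**Lemma 5.1 (Concentration).** *Let $Y^1,\dots,Y^K\in[0,h]$ be independent given the demands, with the conditional distribution of $Y^k$ depending only on $D^k$. Put $S=\sum_kY^k$, $\mu=\mathbb ES$ and $b_h=h(\tau-\frac12)$. For $x>0$ and $y=(\sqrt\mu+\sqrt{b_hx})^2$, we have*
$$\mathbb P\{S\ge y\}\le e^{-x},\qquad\mathbb E(S-y)^+\le e^{-x-1}\big(b_h+\sqrt{b_h\mu/x}\big).$$

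*Proof:* We may assume that $\mu>0$. Fix $0<\theta<1/b_h$ and let $z=e^{\theta h}-1$. Because $1/(e^u-1)\ge1/u-\frac12$ for $u>0$,
$$\frac1z-(\tau-1)\ \ge\ \frac{1-\theta b_h}{\theta h}\ >\ 0.\tag{6}$$
Thus $\kappa=1/(1-z(\tau-1))$ is well defined and at least one.

Let $g_k(p)=\mathbb E\{e^{\theta Y^k}\mid D^k=p\}-1\in[0,z]$. By convexity, $\mathbb Eg_k(D^k)\le z\,\mathbb EY^k/h$. Using the transition matrices, define for all $q\in\mathcal T$
$$F_k(q)=\mathbb E\Big\{\prod_{\ell>k}(1+g_\ell(D^\ell))\ \Big|\ D^k=q\Big\}=1+\sum_{\ell>k}\mathbb E\{g_\ell(D^\ell)F_\ell(D^\ell)\mid D^k=q\}.$$
The second equality follows by telescoping the product and using the Markov property. Since $g_\ell\ge0$, we have $\min F_\ell\le\min F_k$ for $\ell>k$.

We claim that $\max F_k\le\kappa\min F_k$. This holds for $F_K=1$. If it holds for all $\ell>k$, then
$$\max F_k-\min F_k\le\sum_{\ell>k}\Delta(k,\ell)\,z\max F_\ell\le z(\tau-1)\kappa\min F_k=(\kappa-1)\min F_k,$$
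which proves the claim.

Let $\varphi_k=\mathbb E\prod_{\ell>k}(1+g_\ell(D^\ell))$. For $k\ge1$ we have $\varphi_k\ge\min F_k$, so
$$\varphi_{k-1}=\varphi_k+\mathbb E\{g_k(D^k)F_k(D^k)\}\le\varphi_k\,\big(1+\kappa\,\mathbb Eg_k(D^k)\big).$$
Multiplying over $k$ and using (6), we obtain
$$\mathbb Ee^{\theta S}=\varphi_0\le\exp\Big(\frac{\kappa z\mu}h\Big)\le\exp\Big(\frac{\mu\theta}{1-\theta b_h}\Big).$$
The choice $1/\theta=b_h+\sqrt{b_h\mu/x}$ gives $\mathbb Ee^{\theta(S-y)}\le e^{-x}$. The two bounds follow from $\mathbf 1(u\ge0)\le e^{\theta u}$ and $u^+\le e^{\theta u-1}/\theta$. ∎

**Feasibility of the Booking Limits:** In proving Theorem 4.1, we may assume that the right side of (5) is positive. Then $\gamma>0$, $\xi<1/11$ and $\xi\log(1/\xi)<0.22$.

**Lemma 5.2 (Feasibility).** *The booking limits of resource $i$ add up to at most $c_i$.*

*Proof:* The means of the buckets add up to $\gamma\sum_ja_{ij}\bar w_j\le\gamma c_i$. It is therefore enough to show that the limits exceed the means by at most $(1-\gamma)c_i$ in total. The definition of $\bar f_i$ gives
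$$\mu_{ir}\le c_i\rho^{-(r-1)},\qquad\sum_t\nu_{it}\le c_i\rho^{-R}.$$
We use $b\le\xi^2c_i$ throughout. Rounding up a regular limit adds at most $1\le2b$.

For the first regular bucket, $\mu_{i1}\le\gamma c_i$ and $\sqrt\gamma\le(1+\gamma)/2\le1-(\alpha+1)\xi$. Its excess, divided by $c_i$, is at most
$$2(\alpha+1)\xi\sqrt\gamma+\big((\alpha+1)^2+2\big)\xi^2\ \le\ (2\alpha+2.1)\,\xi-\alpha^2\xi^2.$$

For $2\le r\le R$, we have $\xi<\rho^{-(r-1)}$ and $(\alpha+r)\rho^{-(r-1)/2}\le r/3^{r-1}$. The total excess of these buckets, divided by $c_i$, is at most
$$\sum_{r=2}^R\Big[2(\alpha+r)\rho^{-(r-1)/2}\xi+\big((\alpha+r)^2+2\big)\xi^2\Big]\le\xi\sum_{r\ge2}\Big[\frac{2r}{3^{r-1}}+\frac{r^2+2}{9^{r-1}}\Big]\le3.4\,\xi.$$

For the premium buckets, let $x=\log(L/\xi)=\alpha^2+\log(1/\xi)$. Then $x\rho^{-R}\le\alpha^2/\rho+\xi\log(1/\xi)\le0.36$. By the Cauchy–Schwarz inequality, their total excess is at most
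$$\sum_tm_t+2\sqrt{bx\textstyle\sum_t\nu_{it}}+bx\ \le\ \sum_tm_t+c_i\big(1.2\,\xi+\alpha^2\xi^2+0.22\,\xi\big).$$

The terms $\alpha^2\xi^2$ cancel, so the total excess is at most $(2\alpha+7)\xi c_i+\sum_tm_t\le(1-\gamma)c_i$. ∎

*Proof of Theorem 4.1:* Lemma 5.2 shows that the policy respects the capacities. The marked requests have expected revenue $\gamma Z_{\sf EX}$. We bound the part of it that is lost to each kind of bucket.

Let $S_{ir}$ count the marked requests in regular bucket $r$ of resource $i$, and let $y_{ir}$ be its limit. At most $(S_{ir}-y_{ir})^+$ requests find this bucket full, and each has revenue at most $\rho^r\bar f_i$. Apply Lemma 5.1 with $h=T$ and $x=(\alpha+r)^2\ge1$. Since $1+\alpha\le e^\alpha$, we have $\rho^re^{-x}\le9^re^{-r^2}/L$. The expected revenue lost to regular buckets is therefore at most
$$\sum_i\frac{\bar f_ic_i}L\cdot\frac{\xi^2+\xi}e\sum_{r\ge1}9^re^{-r^2}\ \le\ 2\xi\,Z_{\sf EX}.$$
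Here we use $\sum_r9^re^{-r^2}<4.9$ and $\sum_i\bar f_ic_i\le L\,Z_{\sf EX}$.

Next, consider a marked request for product $j$ at time period $t$ of stage $k$. Premium bucket $t$ receives at most one request per stage, so stages $k-m_t+1,\dots,k-1$ contribute at most $m_t-1$ requests to it. If our request finds a premium bucket full, then $k>m_t$ and the following event $E$ occurs: for some resource $i$ used by $j$, premium bucket $t$ receives at least $(\sqrt{\nu_{it}}+\sqrt{(b/T)\log(L/\xi)})^2$ marked requests in stages $1,\dots,k-m_t$.

Lemma 5.1 with $h=1$ and a union bound give $\mathbb P\{E\}\le\xi$. Given $D^{k-m_t}$, the event $E$ is independent of $D^k$. The definition of the lag then gives $\mathbb P\{E\mid D^k\ge t\}\le2\xi$. Given $D^k\ge t$, the product and the mark of the current request are independent of $E$. Hence the expected revenue lost to premium buckets is at most $2\xi Z_{\sf EX}$.

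Altogether, $\mathsf{APX}\ge(\gamma-4\xi)Z_{\sf EX}$, which is (5). ∎

**Mixing under a Lower Bound on the Transition Probabilities:** It remains to choose $\tau$ and the lags.

**Lemma 5.3 (Mixing).** *Under (A), we have $\Delta(k,\ell)\le(1-\delta)^{\ell-k}$. For $1\le m<k$, conditioning on $D^k\ge t$ changes the distribution of $D^{k-m}$ in total variation by at most*
$$(1-\delta)^mN_t,\qquad\text{where}\quad N_t=\min\Big\{T,\frac1{\epsilon(T-t+1)}\Big\}.$$

*Proof:* If $\delta=1$, the demands are independent, so assume that $\delta<1$. For $A\subseteq\mathcal T$ and $\ell\le k$, let $u_\ell(q)=\mathbb P\{D^k\in A\mid D^\ell=q\}$ and $\omega_\ell=\max u_\ell-\min u_\ell$. We have
$$u_{\ell-1}(q)=\epsilon\sum_pu_\ell(p)+\sum_p\big(\mathbb P\{D^\ell=p\mid D^{\ell-1}=q\}-\epsilon\big)\,u_\ell(p).$$
The weights in the last sum are non-negative and add up to $1-\delta$. Therefore
$$\omega_{\ell-1}\le(1-\delta)\,\omega_\ell,\qquad\min u_{\ell-1}\ge\min u_\ell+\epsilon\,\omega_\ell.\tag{7}$$
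The first inequality proves the bound on $\Delta$.

Now take $A=\{t,\dots,T\}$, and write $u=u_{k-m}$, $\omega=\omega_{k-m}$ and $P=\mathbb P\{D^k\ge t\}$. The total variation distance in question is
$$\mathbb E\Big(1-\frac{u(D^{k-m})}P\Big)^+\le1-\frac{\min u}P\le\frac\omega{\max u}.$$
We have $\omega\le(1-\delta)^m$ and $\max u\ge P\ge\epsilon(T-t+1)$, which gives one of the two bounds. For the other, (7) yields
$$\min u\ge\epsilon\,\omega\sum_{v=1}^m(1-\delta)^{-v}=\frac\omega T\big((1-\delta)^{-m}-1\big).$$
Thus $\max u=\min u+\omega\ge\omega(1-\delta)^{-m}/T$. ∎

*Proof of Theorem 4.2:* We may assume that $\Phi<1$. By Lemma 5.3, we can take $\tau=1/\delta+\frac12$, so that $b=1/\epsilon$ and $\xi=1/\sqrt n<1/12$. We can also take $m_t=\lceil\delta^{-1}\log(N_t/\xi)\rceil$.

Because $T!\ge(T/e)^T$, we have $\sum_t\log N_t\le T(1+\log M)$. Using $T\le1/\epsilon$, we get
$$\frac1{c_{\min}}\sum_tm_t\le\frac{2+\log(1/\xi)+\log M}n\le\frac1{\sqrt n}+\frac{\log M}n.$$
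The result follows from Theorem 4.1 and Lemma 3.1. ∎

## 6. Tightness of the Performance Guarantee

In this section, all resources have capacity $c=c_{\min}$, and we reuse some symbols from Sections 4 and 5.

Our instances consist of *segments* of consecutive stages. The first demand of a segment does not depend on the previous demand, so different segments are independent. Each stage is independently *refreshed* with probability $\delta$, in which case its demand is drawn uniformly from $\mathcal T$. This ensures (A), and we need only specify what happens without a refresh. A customer for whom we specify no request asks for a product with no revenue and no resources.

We use two kinds of segments. Tracks produce the second term of $\Phi$, and blocks produce the first.

**Tracks:** A track hides a long run of high demands from the conditional expectations in (2). It develops an idea from the three-stage example of LRT, in which two demand histories merge into one state.

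A track has $J$ rounds of $H$ stages each, where
$$J\ge6,\qquad M\ge6J,\qquad H\ge1/\delta,\qquad(1-\delta)^{JH}\ge J/M.\tag{8}$$
Number its stages $1,\dots,JH$. Call the demands $2$ and $T$ *alive* and the others *dead*, and treat the demand before the track as alive. Without a refresh, the demand evolves as follows.

- After a dead demand, it is $1$.
- After an alive demand, in the first stage of a round, it is $T$ with probability $1/J$ and $2$ otherwise.
- After an alive demand, in any other stage, it is unchanged.

Let $E_k$ be the event that the first $k$ demands of the track equal $T$. In stage $k$, every customer at a time period $t\ge3$ requests a product with revenue $1/\mathbb P\{E_k\}$. A round has at most $W=(T-2)H$ requests.

**Lemma 6.1 (Tracks).** *The requests of a track have expected revenue at most $4J^JW$. When $x_{jt}^k(q)=\lambda_{jt}^k$, they contribute at most $5W$ to any capacity constraint in (2).*

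*Proof:* Let $\pi_k=(1-\delta)^k\ge J/M$ be the probability of no refresh in the first $k$ stages. Given no such refresh, each of these demands is alive and equals $T$ with probability $1/J$. Once a refresh has occurred, the demand is alive only if the latest refresh drew an alive value. Therefore
$$\mathbb P\{D^k\ge3\}\le\frac{\pi_k}J+\frac2T+\delta\le\frac{\pi_k}J+\frac3M\le\min\Big\{\frac{4\pi_k}J,\frac3{2J}\Big\}.$$
Since $\mathbb P\{E_k\}\ge J^{-J}\pi_k$, each of the $JH$ stages has expected revenue at most $4J^{J-1}(T-2)$. This proves the first claim.

Let stage $\ell$ lie in a round whose last stage is $\ell'$. The same reasoning gives
$$\mathbb P\{D^\ell\ge3\mid D^{\ell'}\text{ alive}\}\le\frac{\pi_{\ell'}/J+2/T}{\pi_{\ell'}}\le\frac3J.$$
The probability that $D^{\ell'}$ is dead is at least $1-e^{-1}-2/T\ge\frac12$, so we also have $\mathbb P\{D^\ell\ge3\mid D^{\ell'}\text{ dead}\}\le3/J$. Later demands depend on those up to stage $\ell'$ only through whether $D^{\ell'}$ is alive. Thus $\mathbb P\{D^\ell\ge3\mid D^{k-1}=q\}\le3/J$ whenever $k-1>\ell'$.

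In a constraint for stage $k$, the rounds that end before stage $k-1$ therefore contribute at most $3W$ in total. At most $H+1$ other stages of the track appear in the constraint, and they contribute at most $2W$. ∎

**Blocks and Arrays:** A *block* is a segment of $m$ stages, whose dynamics we choose later. Its *volume* is $X=\sum_k(D^k-1)$. The volume has mean $\mu$ and is at most $B=m(T-1)$.

An *array instance* has cells $(g,v)$ for rows $g=1,\dots,r$ and columns $v=1,\dots,d$. Each cell has $s$ independent copies of the block and its own product with revenue one. In these blocks, each customer at a time period $t\ge2$ requests this product with probability
$$\theta=\frac{c-5W}{rs\mu+2B}.$$
Our parameters will ensure that $0<\theta\le1$. Let $X_{gv}$ be the total volume of the cell.

After all the blocks come $d$ tracks, which form the cells $(0,v)$ of row zero. Each resource is labeled by a word $i=(i_0,\dots,i_r)$ with entries in $\{1,\dots,d\}$, and it is used by the products of the cells $(g,i_g)$. We also allow instances without row zero, in which case $W=0$ and the terms involving $J$ below vanish.

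**Lemma 6.2 (Arrays).** *In an array instance, $Z_{\sf LP}\le d\,(c+4J^JW)$. Let $y_i\ge0$ be functions of the block demands such that*
$$\sum_{i:\,i_g=v}y_i\le1\qquad\text{for every cell }(g,v).\tag{9}$$
*Then*
$$Z_{\sf LP}-\mathsf{OPT}\ \ge\ \mathbb E\sum_iy_i\Big[\theta\sum_{g=1}^r(X_{g,i_g}-s\mu)-2\theta B+(J-5)W\Big].\tag{10}$$
*Both claims remain true if we append stages with uniform demands and no requests.*

*Proof:* Set $x_{jt}^k(q)=\lambda_{jt}^k$ and consider a constraint for resource $i$ in stage $k$. At most two blocks contain stage $k-1$ or stage $k$, and each contributes at most $\theta B$. By independence, every other block of the resource contributes at most $\theta\mu$. By Lemma 6.1, the left side is at most $\theta(rs\mu+2B)+5W=c$.

Thus $x$ is feasible, and $Z_{\sf LP}$ equals the expected revenue of all requests. This proves the first claim. It also shows that $Z_{\sf LP}-\mathsf{OPT}$ is the expected revenue that an optimal policy rejects.

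For $g\ge1$, let $z_{gv}$ be the expected number of rejected requests of cell $(g,v)$, given the block demands. Let $z_{0v}$ be the corresponding quantity for track $v$, given the block demands and the event $E_{JH}$ of that track.

Given $E_k$, the decisions through stage $k$ of a track are independent of the later demands. Writing $Q_k$ for the number of rejections in that stage, we get
$$\mathbb Ez_{0v}=\sum_k\mathbb E\{Q_k\mid E_k\}\le\sum_k\frac{\mathbb EQ_k}{\mathbb P\{E_k\}}.$$
The last sum is the expected revenue rejected on the track. Hence $Z_{\sf LP}-\mathsf{OPT}\ge\mathbb E\sum_{g,v}z_{gv}$.

The sales of resource $i$ never exceed $c$. Take their expectation given the block demands and the event $E_{JH}$ of track $i_0$. This event is independent of everything that happens in the blocks, so
$$\sum_gz_{g,i_g}\ \ge\ \theta\sum_{g=1}^rX_{g,i_g}+JW-c.$$
The right side is the bracket in (10). Multiply by $y_i$, add over $i$ and use (9). ∎

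One special case is used twice. Take $r=d=1$, one resource, blocks consisting of one stage with uniform demand, and $s=\lceil4c/T\rceil$. Setting $y=1$ shows that, under (8) and $5W<c$,
$$1-\frac{\mathsf{OPT}}{Z_{\sf LP}}\ \ge\ \frac{(J-5)W-2T}{c+4J^JW}.\tag{11}$$

*Proof of Theorem 4.3(a):* The upper bound follows from Theorem 4.2. For the lower bound, it suffices to give one instance for each of the terms
$$\Phi_1=\min\Big\{1,\sqrt{\max\{1,\log L\}/n}\Big\},\qquad\Phi_2=\min\{1,\log M/n\},$$
because $\min\{1,\Phi\}\le14\,\Phi_1+\Phi_2$.

*The first term.* Use no tracks, $d=2$, and
$$m=\min\Big\{\Big\lfloor\frac1\delta\Big\rfloor,\Big\lceil\frac cT\Big\rceil\Big\},\qquad r=\min\Big\{1+\lfloor\log_2L\rfloor,\Big\lceil\frac c{mT}\Big\rceil\Big\},\qquad s=10^4\Big\lceil\frac c{rmT}\Big\rceil.$$
The resources are all $2^r$ words, so each product uses at most $2^{r-1}\le L$ resources. Since $rm\le2\lceil c/T\rceil$, the number of stages is $2rsm\le6\cdot10^4\lceil c/T\rceil$.

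The first demand of a block is uniform, and each later demand repeats the previous one unless refreshed. Then $\mu=m(T-1)/2$, $B=2\mu$ and $\theta\le1$, and $X-\mu$ is symmetric. Restricting to the event of no refresh after the first stage gives
$$\mathbb E|X-\mu|\ge(1-\delta)^{m-1}\,\frac{m(T-1)}4\ge\frac\mu6.$$

The Khintchine inequality, with the constant of Szarek (1976), states that $\mathbb E|\sum_l\pm x_l|\ge(\frac12\sum_lx_l^2)^{1/2}$ for independent fair signs. The difference $X_{g1}-X_{g2}$ is distributed as a sum of $2s$ independent copies of $X-\mu$. Conditioning on their absolute values, and then using the Cauchy–Schwarz inequality, gives $\mathbb E|X_{g1}-X_{g2}|\ge\sqrt s\,\mu/6$.

Put weight one on a word that picks the larger volume in every row. By Lemma 6.2 and $c=\theta\mu(rs+4)$,
$$1-\frac{\mathsf{OPT}}{Z_{\sf LP}}\ge\frac{r\sqrt s/12-4}{2(rs+4)}\ge\frac1{50\sqrt s}.$$
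If $s>10^4$, then $m$ and $r$ equal the first terms in their definitions. In this case $mT\ge1/(2\epsilon)$, $r\ge\max\{1,\log L\}$ and $s\le4\cdot10^4\,n/r$. In either case, the gap is at least $10^{-4}\,\Phi_1$.

*The second term.* If $\log M<48$ or $n<10$, then $\Phi_2\le48\,\Phi_1$ and the previous instance suffices. Otherwise, use (11) with
$$J=6,\qquad H=\Big\lfloor\min\Big\{\frac{\log M}{24\,\delta},\frac c{5T}\Big\}\Big\rfloor.$$
We have $H\ge1/\delta\ge M\ge36$ and $(1-\delta)^{6H}\ge e^{-12\delta H}\ge M^{-1/2}\ge6/M$, so (8) holds. Also, $4T\le W<c/5$ and $W\ge c\,\Phi_2/96$. By (11), the gap is at least $\Phi_2/(192\,(1+6^6))$. This instance has at most $6\lceil c/T\rceil$ stages.

Both instances can be padded to any larger number of stages. ∎

**The Leading Coefficients:** To prove part (b), we spread the weights in (10) over many overloaded resources, so that almost every constraint in (9) is nearly tight. We use a random coding argument of the kind behind soft covering; see Wyner (1975) and Cuff (2013).

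*Proof of Theorem 4.3(b):* Since $\Gamma\le\Phi$, we must show that $\liminf\Gamma/\Phi\ge1$. Passing to subsequences, we may assume that $L$ is bounded or that $L\to\infty$.

Fix an integer $J\ge6$ and set $\beta=1/J$. Asymptotic statements refer to the sequence of parameters, with $J$ fixed. Along the sequence, $T\to\infty$, $\delta\to0$, $n\to\infty$, $\log L=o(n)$ and $\log M=o(n)$.

Take $H=\lfloor(1-\beta)\log M/(J\delta)\rfloor$. Then $(1-\delta)^{JH}=M^{-(1-\beta)+o(1)}$, so (8) eventually holds. Moreover, $T=o(W)$, $W=o(c)$ and
$$\frac{(J-5)W}c\ \sim\ (1-5\beta)(1-\beta)\,\frac{\log M}n.\tag{12}$$
If $L$ is bounded, then $\Phi\sqrt n\to\infty$ forces $\Phi\sim\log M/n$. The result then follows from (11) and (12) by letting $J\to\infty$. From now on, suppose that $L\to\infty$.

*Step 1: The blocks.* Let $m=\lceil J/\delta\rceil$. Without a refresh, the first demand of a block is $T$ with probability $\beta$ and $1$ otherwise. Each later demand without a refresh is $T$ if the previous one was $T$, and $1$ otherwise.

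The probability that a given stage comes at or after the first refresh and has demand above one is at most $\delta+1/T$. Such stages contribute at most $2\delta m/M=o(1)$ to $\mathbb E\{\epsilon X\}$. It follows that $\epsilon X$ converges in distribution to $UV$. Here $U$ is Bernoulli with mean $\beta$, and $V$ is the minimum of $J$ and an independent standard exponential variable.

Since $\epsilon X\le\epsilon B\le J+1$, the moments converge too. With $\sigma^2=\operatorname{Var}X$, both $\epsilon\mu$ and $\epsilon\sigma$ have positive limits, and
$$\frac{\epsilon\sigma^2}\mu\ \to\ v_J=\frac{\mathbb EV^2-\beta(\mathbb EV)^2}{\mathbb EV},\qquad\text{where }v_J\to2\text{ as }J\to\infty.$$
Use an array with tracks and with
$$d=J,\qquad r=\lfloor2(1-2\beta)^2\beta^{-4}\log L\rfloor,\qquad s=\Big\lceil\frac{c-5W}{r\mu}\Big\rceil.$$
Then $r,s\to\infty$, $rs\mu\sim c$, $\theta\le1$ and $\theta\to1$.

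*Step 2: A tilted word.* For $g\ge1$, let $G_{gv}=(X_{gv}-s\mu)/(\sigma\sqrt s)$. Eventually, $\mathbb EG_{gv}^4\le3+B^2/(\sigma^2s)\le4$. Let $\tilde G_{gv}$ be $G_{gv}$ clipped to $[-J,J]$, so that $\mathbb E\{G_{gv}\tilde G_{gv}\}\ge1-4\beta^2$. Define
$$\zeta_{gv}=\beta^2\Big(\tilde G_{gv}-\frac1d\sum_{v'}\tilde G_{gv'}\Big).$$
We have $\sum_v\zeta_{gv}=0$, $|\zeta_{gv}|\le2\beta$, $\mathbb E\zeta_{gv}=0$ and $\mathbb E\zeta_{gv}^2\le\beta^4$.

Given the block demands, draw a word $I$ with independent entries. The entry $I_0$ is uniform, and $I_g=v$ with probability $(1+\zeta_{gv})/d$ for $g\ge1$. The density of $I$ with respect to a uniform word is $\psi(i)=\prod_{g\ge1}(1+\zeta_{g,i_g})$.

Unconditionally, the pairs $(G_{g,I_g},\log(1+\zeta_{g,I_g}))$ are independent across rows and have bounded second moments. Their means satisfy
$$\mathbb EG_{g,I_g}=\mathbb E\{\zeta_{g1}G_{g1}\}\ge\beta^2(1-\beta)(1-4\beta^2)>\beta^2(1-2\beta),$$
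$$\mathbb E\log(1+\zeta_{g,I_g})=\mathbb E\{(1+\zeta_{g1})\log(1+\zeta_{g1})\}\le\frac{\beta^4}{2(1-2\beta)}.$$
The last step uses $(1+\zeta)\log(1+\zeta)\le\zeta+\zeta^2/(2(1-2\beta))$ for $|\zeta|\le2\beta$. In particular, $\mathbb E\log\psi(I)\le(1-2\beta)\log L$.

Call a word $i$ *good* if
$$\sum_{g=1}^rG_{g,i_g}\ge(1-2\beta)\beta^2r\qquad\text{and}\qquad\psi(i)\le L^{1-\beta}.$$
Both conditions leave a margin of order $r$ from the corresponding mean. By the Chebyshev inequality, $\mathbb P\{I\text{ is good}\}\to1$.

*Step 3: The resources.* Use exactly $L$ resources, labeled by independent uniform words. Set
$$\tilde y_i=\frac{d\,\psi(i)}{(1+3\beta)L}\,\mathbf 1(i\text{ is good})\ \le\ d\,L^{-\beta}.$$
Given the block demands, the sum $\sum_{i:\,i_g=v}\tilde y_i$ has mean at most $(1+2\beta)/(1+3\beta)<1$ and variance at most $dL^{-\beta}$. There are $O(\log L)$ cells. By the Chebyshev inequality and a union bound, $\tilde y$ satisfies (9) with probability $1-o(1)$.

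Similarly, $\sum_i\tilde y_i$ has conditional mean $d\,\mathbb P\{I\text{ is good}\mid\text{block demands}\}/(1+3\beta)$ and conditional variance at most $d^2L^{-\beta}$. It therefore converges in probability to $d/(1+3\beta)$.

Let $y=\tilde y$ when (9) holds, and $y=0$ otherwise. Averaging over the labels shows that, for some fixed choice of labels,
$$\mathbb E\sum_iy_i\ \ge\ (1-o(1))\,\frac d{1+3\beta}.$$

*Step 4: The gap.* For a good word, the first term in the bracket of (10) is at least
$$\theta\sigma\sqrt s\,(1-2\beta)\beta^2r\ \sim\ c\,(1-2\beta)^2\sqrt{2v_J\log L/n}.$$
The term $2\theta B=O(c/n)$ is negligible in comparison. Lemma 6.2, together with (12) and $W=o(c)$, gives
$$\Gamma\ \ge\ \frac{1-o(1)}{1+3\beta}\Bigg[(1-2\beta)^2\sqrt{\frac{2v_J\log L}n}+(1-5\beta)(1-\beta)\frac{\log M}n\Bigg].$$
Because $L\to\infty$, we have $\Phi\sim2\sqrt{\log L/n}+\log M/n$. Letting $J\to\infty$ completes the proof. ∎

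## 7. Research Directions

Three questions remain open. First, the constant 12 is not optimized. When $L$ is fixed and the first term of $\Phi$ dominates, we determine the gap only up to a constant factor. Second, when $\Phi\ge1$, we show that a constant fraction of the fluid bound can be lost, but we do not determine the order of the fraction that can be retained. Third, our lower bounds concern the comparison with $Z_{\sf LP}$. They do not exclude better guarantees relative to $\mathsf{OPT}$, but they show that such guarantees require a tighter benchmark.

## References

Alaei S (2014) Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *SIAM J. Comput.* 43(2).

Aminian MR, Niazadeh R, Nuti P (2026) Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. arXiv:2603.21532.

Aouad A, Ma W (2022) A nonparametric framework for online stochastic matching with correlated arrivals. Working paper.

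Bai Y, El Housni O, Jin B, Rusmevichientong P, Topaloglu H, Williamson DP (2023) Fluid approximations for revenue management under high-variance demand. *Management Sci.* 69(7).

Cetin S, Chen Y, Goldberg DA (2025) Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458.

Chung KM, Lam H, Liu Z, Mitzenmacher M (2012) Chernoff–Hoeffding bounds for Markov chains: Generalized and simplified. *Proc. STACS*.

Cooper WL (2002) Asymptotic behavior of an allocation policy for revenue management. *Oper. Res.* 50(4).

Cuff P (2013) Distributed channel synthesis. *IEEE Trans. Inform. Theory* 59(11).

Gallego G, van Ryzin G (1997) A multiproduct dynamic pricing problem and its applications to network yield management. *Oper. Res.* 45(1).

Jiang J (2023) Constant approximation for network revenue management with Markovian-correlated customer arrivals. arXiv:2305.05829.

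Khas'minskii RZ (1959) On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* 4(3).

Lan H, Gallego G, Wang Z, Ye Y (2024) LP-based control for network revenue management under Markovian demands. Working paper.

Li W, Rusmevichientong P, Topaloglu H (2024) Revenue management with calendar-aware and dependent demands: Asymptotically tight fluid approximations. arXiv:2409.02637; *Oper. Res.*, doi:10.1287/opre.2023.0442.

Li W, et al. (2025) History-dependent fluid approximations and performance guarantees for revenue management with Markov-modulated demands. Working paper.

Paulin D (2015) Concentration inequalities for Markov chains by Marton couplings and spectral methods. *Electron. J. Probab.* 20.

Szarek SJ (1976) On the best constants in the Khinchin inequality. *Studia Math.* 58(2).

Wyner AD (1975) The common information of two dependent random variables. *IEEE Trans. Inform. Theory* 21(2).

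Zanetti L (2026) Matrix concentration inequalities for time-inhomogeneous Markov chains. arXiv:2605.24445.
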